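\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\maA}{\mathcal A}
\newcommand{\maF}{\mathcal F}
\newcommand{\maL}{\mathcal L}
\newcommand{\maR}{\mathcal R}
\newcommand{\maU}{\mathcal U}
\newcommand{\Rmin}{\maR_{\mathrm{min}}}
\newcommand{\Rex}{\maR_{\mathrm{ex}}}
\newcommand{\dV}{\,\mathrm dV}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{The GJMS Operators Have Minimal Kernel for Generic Metrics}
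\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C18; 58C40; 58J50}

\begin{abstract}
Consider a closed connected manifold of dimension $n\geq3$. The kernel of the conformally covariant power of the Laplacian of order $2k$ is a conformal invariant, and it contains the constants if $2k=n$. We prove that for an open and dense set of metrics it contains nothing else. This was conjectured by Canzani, Gover, Jakobson and Ponge, and was known for the conformal Laplacian. We also show that, away from a set of infinite codimension, the metrics with $d$ additional independent solutions form a submanifold of codimension $d(d+1)/2$.
\end{abstract}

\maketitle

\section{Introduction}

On a Riemannian manifold $(M,g)$ of dimension $n\geq3$, Graham, Jenne, Mason and Sparling \cite{GJMS} constructed conformally covariant operators $P^g=P^g_k$ with principal part $\Delta^k$. These \emph{GJMS operators} are defined for
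\begin{equation}\label{eq.range}
k\geq1\ \text{ if $n$ is odd},\qquad 1\leq k\leq n/2\ \text{ if $n$ is even}.
\end{equation}
The first two are the conformal Laplacian and the Paneitz operator. The operator of order $2k=n$ is called \emph{critical}. It annihilates the constants and governs the conformal change of $Q$-curvature.

Much of the analysis of these operators on closed manifolds assumes that the kernel is as small as possible. An example is the existence theorem for metrics of constant $Q$-curvature by Djadli and Malchiodi \cite{DM} and Ndiaye \cite{Ndiaye}. The assumption can fail \cite{ES}, and a larger kernel obstructs the prescription of $Q$-curvature \cite{Gover}. Canzani, Gover, Jakobson and Ponge \cite{CGJP} conjectured that it holds for a generic conformal class on every closed connected manifold. Gover, Hassannezhad, Jakobson and Levitin \cite{GHJL} proved this for $k=1$. To our knowledge the conjecture has remained open for every $k\geq2$, including the case of the Paneitz operator in dimension~$4$.

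Throughout the article $M$ is closed and connected, $n\geq3$, and $k$ is fixed as in \eqref{eq.range}. We write $\maR(M)$ for the space of smooth Riemannian metrics with the $C^\infty$-topology. In order to discard the constants in the critical case, we fix a point $o\in M$ and put
\[
N_g\ceq\begin{cases}\ker P^g&\text{if }2k\neq n,\\ \{u\in\ker P^g\mid u(o)=0\}&\text{if }2k=n,\end{cases}
\qquad\quad
\Rmin(M)\ceq\{g\in\maR(M)\mid N_g=0\}.
\]
We prove the conjecture in all dimensions and for all orders.

\begin{Theorem}\label{thm.main}
Let $M$ be a closed connected manifold of dimension $n\geq3$, and let $k$ satisfy \eqref{eq.range}. Then $\Rmin(M)$ is open and dense in $\maR(M)$.
\end{Theorem}

\begin{Remarks}\quad
\begin{enumerate}[(1)]
\item The set $\Rmin(M)$ is a union of conformal classes, so it also defines an open and dense set of conformal classes.
\item Canzani \cite{Canzani} proved that the non-zero eigenvalues of $P^g$ are simple for a generic metric in each conformal class. Conformal deformations do not change the dimension of the kernel, so they are of no help for the eigenvalue zero.
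\item The analogous statement for the Dirac operator is due to Maier \cite{Maier} in dimensions up to $4$, and to Ammann, Dahl and Humbert \cite{ADH} in general.
\item Unique continuation is a delicate matter for GJMS operators of high order, see the discussion in \cite{HPP}. We need it only for real-analytic metrics, where it is automatic.
\end{enumerate}
\end{Remarks}

Combined with \cite{DM,Ndiaye}, the theorem gives the following uniformization result.

\begin{Corollary}\label{cor.Q}
On every closed connected manifold of even dimension $n\geq4$ there is an open and dense set of metrics which are conformal to a metric of constant $Q$-curvature.
\end{Corollary}

Theorem~\ref{thm.main} is the first case of a statement about all the sets
\[
\maR_d(M)\ceq\{g\mid\dim N_g=d\},\qquad \maR_{\leq d}(M)\ceq\{g\mid\dim N_g\leq d\}.
\]
By a \emph{submanifold of codimension $s$} we mean a subset which, near each of its points, is the zero set of a submersion to $\RR^s$. A \emph{family} is a smooth map $Y\to\maR(M)$ from a compact manifold $Y$, possibly with boundary. As in \cite{GK}, a closed subset of $\maR(M)$ has \emph{infinite codimension} if, for every $Y$, the families which miss it are $C^\infty$-dense.

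\begin{Theorem}\label{thm.strata}
Let $M$ and $k$ be as in Theorem~\ref{thm.main}.
\begin{enumerate}[\rm(a)]
\item There is a closed set $\Rex(M)$ of infinite codimension such that, for every $d\geq1$, the set $\maR_d(M)\setminus\Rex(M)$ is a submanifold of codimension $d(d+1)/2$ and lies in the closure of $\maR_1(M)$.
\item If $d\geq0$ and $\dim Y<(d+1)(d+2)/2$, then the families $Y\to\maR(M)$ with image in $\maR_{\leq d}(M)$ are open and dense.
\item The space $\maR_{\leq d}(M)$ is $j$-connected for $j=(d+1)(d+2)/2-2$. In particular, $\maR_{\leq1}(M)$ is connected and simply connected.
\end{enumerate}
\end{Theorem}

We do not claim that every $\maR_d(M)$ is non-empty. The space $\Rmin(M)$ itself need not be connected: for $k=1$ the Morse index of the conformal Laplacian is locally constant on $\Rmin(M)$, and it is unbounded \cite{CGJP}.

The exceptional set has an explicit description. Differentiating $\int_Mu\,P^gv\dV^g$ with respect to the metric gives the \emph{energy-momentum tensor} $T(u,v)$ of a pair of functions, see Section~\ref{subsec.em}. It is symmetric in $u$ and $v$.

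\begin{Theorem}\label{thm.em}
Let $\Rex(M)$ be the set of metrics $g$ for which the linear map
\[
T\colon\Sym^2N_g\to\Gamma\bigl(\Sym^2TM\bigr)
\]
is not injective. Then $\Rex(M)$ is closed and has infinite codimension.
\end{Theorem}

The set $\Rex(M)$ can be non-empty. On a flat torus we have $T(1,1)=0$, so flat tori are exceptional whenever $2k\neq n$.

Our strategy comes from the proof by Ammann and Dahl \cite{AD} that the space of Dirac-minimal metrics is connected in dimensions $2$ and $4$. They bound the rank of the first variation from below by studying the energy-momentum tensor of a \emph{pair} of harmonic spinors. Too small a rank forces additional equations, which hold only on a set of metrics of infinite codimension. The rank bound then gives the codimension of the strata, and hence connectedness.

Injectivity of $T$ is the transversality hypothesis of Arnold \cite{Arnold} and Colin de Verdi\`ere \cite{CdV}. Statements like Theorem~\ref{thm.em} were proved by Greilhuber and Kepplinger \cite{GK} for the Laplace--Beltrami operator and by Wendl \cite{Wendl} for Cauchy--Riemann operators. We borrow from this work the idea of differentiating a quadratic relation between solutions once more. We evaluate the derivative by Henry's method of rapidly oscillating solutions \cite{Henry}.

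For GJMS operators the tensor $T$ has order $2k$ and contains many curvature terms, and we know of no pointwise identity like the one in \cite{AD}. The new ingredient is a way of deriving the additional equations without knowing these terms. In the symbols that we compute they contribute only polynomials, whereas the Green operator contributes a pole along the complex null cone. We use this pole twice, first to pass from $T=0$ to equations of high order, and then to pass from those to an equation of the lowest possible order. The only explicit input is the first variation of $P^g$ at a flat metric.

Section~\ref{sec.prelim} recalls the construction of the GJMS operators and computes this first variation. In Section~\ref{sec.def} we introduce the energy-momentum tensor and determine how quadratic expressions in elements of the kernel react to oscillating changes of the metric. Theorem~\ref{thm.em} is proved in Section~\ref{sec.proof.em}, and the other results are deduced from it in Section~\ref{sec.proof.main}.

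\section{Notation and preliminaries}\label{sec.prelim}

\subsection{The GJMS operators}

We use the sign convention $\Delta=\operatorname{div}\operatorname{grad}$ and normalize $P^g$ to have principal part $\Delta^k$. This differs from the usual normalization by $(-1)^k$. We put
\[
w\ceq k-\frac n2,\qquad \kappa\ceq\begin{cases}0&\text{if }w\neq0,\\1&\text{if }w=0.\end{cases}
\]
The following properties are proved in \cite{GJMS,GZ}, see also \cite{FG}.
\begin{enumerate}[(P1)]
\item $P^g$ is natural with respect to local diffeomorphisms. In coordinates, $P^gu$ is a universal finite sum of terms $a(g)\,\partial^{\gamma_1}g\cdots\partial^{\gamma_s}g\,\partial^\alpha u$. Here $a$ is a smooth function of the positive definite matrix $(g_{ij})$, and $\partial^{\gamma}g$ with $|\gamma|\geq1$ stands for a derivative of one of its entries. The total number of derivatives in a term, which we call its \emph{weight}, is $2k$.
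\item $P^{e^{2\sigma}g}(e^{w\sigma}u)=e^{(w-2k)\sigma}P^gu$ for all functions $\sigma$ and $u$.
\item $P^g$ is formally self-adjoint, and $P^g1=0$ if $\kappa=1$.
\end{enumerate}
We write $\dot P(h)\ceq\frac{\mathrm d}{\mathrm dt}\big|_{t=0}P^{g+th}$.

We also need the construction of $P^g$ from the ambient metric $2\rho\,\mathrm dt^2+2t\,\mathrm dt\,\mathrm d\rho+t^2g_\rho$, see \cite[Chapter~3]{FG} and \cite{GJMS}. Let a prime denote $\partial_\rho$, and let $H\ceq\frac12\tr(g_\rho^{-1}g_\rho')$. At $\rho=0$ we have $g_\rho=g$ and $H=\scal^g/(2n-2)$, and the Ricci equations include
\begin{align}
\rho\bigl(g_\rho''-g_\rho'g_\rho^{-1}g_\rho'+Hg_\rho'\bigr)-\Bigl(\frac n2-1\Bigr)g_\rho'-Hg_\rho+\Ric(g_\rho)&=O(\rho^{k-1}),\label{eq.amb1}\\
\tr\bigl(g_\rho^{-1}g_\rho''\bigr)-\frac12\tr\bigl((g_\rho^{-1}g_\rho')^2\bigr)&=O(\rho^{k-1}).\label{eq.amb2}
\end{align}
The ambient Laplacian maps $t^wU(x,\rho)$ to $t^{w-2}\maL U$, where
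\[
\maL U=-2\rho U''+2(k-1-\rho H)U'+\Delta^{g_\rho}U+wHU.
\]
For each $u$ there is a unique polynomial $U=u+\rho U_1+\dots+\rho^{k-1}U_{k-1}$ with $\maL U=O(\rho^{k-1})$, and $P^g$ is defined by
\begin{equation}\label{eq.def.P}
\maL U=c_k\,\rho^{k-1}P^gu+O(\rho^k),\qquad c_k\ceq\frac{(-2)^{1-k}}{((k-1)!)^2}.
\end{equation}

\subsection{Variation of the GJMS operators at a flat metric}\label{subsec.flat}

In this subsection $g$ is a constant metric on $\RR^n$, which we use to identify vectors and covectors. The products $\xi\cdot\eta$ and $|\xi|^2=\xi\cdot\xi$ are extended complex \emph{bilinearly}. A \emph{null vector} is a vector $\nu\in\CC^n\setminus\{0\}$ with $|\nu|^2=0$. We write $\xi x=\sum_j\xi_jx^j$.

For a constant symmetric tensor $h$, the equation
\[
\dot P\bigl(e^{\xi x}h\bigr)e^{\eta x}=p(\xi,h,\eta)\,e^{(\xi+\eta)x}
\]
defines a polynomial $p$ which is linear in $h$ and homogeneous of degree $2k$ in $(\xi,\eta)$. For real $\xi\neq0$ we put
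\begin{equation}\label{eq.def.f}
f(\eta)\ceq-\frac{p(\xi,h,\eta)}{|\xi+\eta|^{2k}}=\sum_{j\geq0}f_j(\eta),
\end{equation}
where $f_j$ is the term of degree $j$ in the Taylor series at $\eta=0$. The dependence of $f$ on $(\xi,h)$ is suppressed. We call $(\xi,h)$ \emph{transverse-traceless} if $h\xi=0$ and $\tr h=0$.

\begin{Lemma}\label{lem.TT}
There is a homogeneous polynomial $F$ of degree $k-1$ in three variables, with $F(0,0,1)\neq0$ and $F(0,1,1)\neq0$, such that for transverse-traceless $(\xi,h)$
\[
f(\eta)=h(\eta,\eta)\,\frac{F\bigl(|\eta|^2,|\xi+\eta|^2,|\xi|^2\bigr)}{|\xi+\eta|^{2k}}.
\]
In particular, in this case $f_0=f_1=0$ and $f_2(\eta)=F(0,1,1)\,h(\eta,\eta)/|\xi|^2$.
\end{Lemma}

\begin{proof}
For $\mu\in\{k,n/2\}$ let $D_\mu\ceq-2\rho\partial_\rho^2+2(\mu-1)\partial_\rho$, so that $D_\mu\rho^j=2j(\mu-j)\rho^{j-1}$. The polynomial in $\rho$
\[
\varphi_\mu(y)\ceq\sum_{j=0}^{k-1}\frac{(-y\rho/2)^j}{j!\,(\mu-1)\cdots(\mu-j)}
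\]
is well defined by \eqref{eq.range}, and $(D_\mu+y)\varphi_\mu(y)$ is a multiple of $\rho^{k-1}$.

We linearize the ambient construction at $g_\rho=g$ in the direction $e^{\xi x}h$. The linearized scalar curvature vanishes, so \eqref{eq.amb2} gives $\dot H=O(\rho^k)$. The linearized Ricci tensor in the direction $e^{\xi x}h$ is $-\frac12|\xi|^2e^{\xi x}h$. Solving the linearization of \eqref{eq.amb1} coefficient by coefficient, we find
\[
\dot g_\rho=\varphi_{n/2}(|\xi|^2)\,e^{\xi x}h+O(\rho^k),\qquad
\dot\maL=-\varphi_{n/2}(|\xi|^2)\,e^{\xi x}h^{ij}\partial_i\partial_j+O(\rho^k).
\]
Put $(y_1,y_2,y_3)\ceq(|\eta|^2,|\xi+\eta|^2,|\xi|^2)$. For $u=e^{\eta x}$ we have $U=\varphi_k(y_1)e^{\eta x}$ and $\dot U=Z(\rho)e^{(\xi+\eta)x}$, where $Z$ is a polynomial of degree less than $k$ with $Z(0)=0$. The linearization of \eqref{eq.def.P} reads
\begin{equation}\label{eq.lin}
(D_k+y_2)Z-h(\eta,\eta)\,\varphi_k(y_1)\varphi_{n/2}(y_3)=c_k\,p(\xi,h,\eta)\,\rho^{k-1}+O(\rho^k).
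\end{equation}
Let $\langle Z_1,Z_2\rangle$ be the coefficient of $\rho^{k-1}$ in $Z_1Z_2$. The operator $D_k$ is symmetric for this pairing, because $\langle D_k\rho^i,\rho^j\rangle$ equals $2ij$ if $i+j=k$ and vanishes otherwise. As $Z(0)=0$, it follows that $\langle(D_k+y_2)Z,\varphi_k(y_2)\rangle=0$. Pairing \eqref{eq.lin} with $\varphi_k(y_2)$ therefore gives $p=-h(\eta,\eta)F$ with
\[
F(y_1,y_2,y_3)\ceq c_k^{-1}\bigl\langle\varphi_k(y_1)\varphi_{n/2}(y_3),\varphi_k(y_2)\bigr\rangle .
\]

Now let $\mu=n/2$. Inserting the coefficients we obtain
\[
F(0,y_2,y_3)=\sum_{j=0}^{k-1}t_j\,y_2^{k-1-j}y_3^j,\qquad t_j=\frac{(k-1)\cdots(k-j)}{(\mu-1)\cdots(\mu-j)}.
\]
Thus $F(0,0,1)=t_{k-1}\neq0$. Since $(k-1-j)t_j=(\mu-j-1)t_{j+1}$ for $j\leq k-2$, the sum
\[
(\mu-k+1)F(0,1,1)=\sum_{j=0}^{k-1}\bigl((\mu-j)t_j-(k-1-j)t_j\bigr)
\]
telescopes to $\mu$. Hence $F(0,1,1)\neq0$.
\end{proof}

For the Paneitz operator this gives $F=y_1+y_2+2y_3/(n-2)$, in agreement with its explicit formula. For general $h$ we need only the lowest term of $f$.

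\begin{Lemma}\label{lem.lowest}
We have $f_j=0$ for $j<\kappa$, and $R(\xi,h,\eta)\ceq|\xi|^{2+2\kappa}f_\kappa(\eta)$ is a polynomial. There is a constant $c\neq0$ such that for all null vectors $\nu$
\[
R(\nu,h,\eta)=c\,h(\nu,\nu)\,(\nu\cdot\eta)^\kappa .
\]
\end{Lemma}

\begin{proof}
Write $h=h_0+2sg+\xi\otimes X+X\otimes\xi$, where
\[
s=\frac{|\xi|^2\tr h-h(\xi,\xi)}{2(n-1)|\xi|^2},\qquad
X=\frac{h\xi}{|\xi|^2}-\frac{|\xi|^2\tr h+(n-2)h(\xi,\xi)}{2(n-1)|\xi|^4}\,\xi .
\]
Then $(\xi,h_0)$ is transverse-traceless. Property (P2) for $\sigma=tse^{\xi x}$ and naturality under the flow of $e^{\xi x}X$ give
\begin{align*}
p(\xi,2sg,\eta)&=(w-2k)s|\eta|^{2k}-ws|\xi+\eta|^{2k},\\
p(\xi,\xi\otimes X+X\otimes\xi,\eta)&=(X\cdot\eta)\bigl(|\eta|^{2k}-|\xi+\eta|^{2k}\bigr).
\end{align*}
With Lemma~\ref{lem.TT} we get $f_0=ws$ and $f_1=X\cdot\eta$. The claim follows, with $c=-w/(2n-2)$ if $\kappa=0$ and $c=-(n-2)/(2n-2)$ if $\kappa=1$.
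\end{proof}

\subsection{Bilinear expressions and their symbols}

We fix a coordinate ball $\Omega\subset M$ once and for all. A pair of multi-indices $(\alpha,\beta)$ is \emph{admissible} if $|\alpha|\geq\kappa$ and $|\beta|\geq\kappa$. A polynomial in two vector variables $\eta,\theta$ is admissible if it is a linear combination of monomials $\eta^\alpha\theta^\beta$ with $(\alpha,\beta)$ admissible.

An \emph{expression of weight $m$} is a finite sum $E(g;u,v)$ of terms
\[
a(g)\,\partial^{\gamma_1}g\cdots\partial^{\gamma_s}g\;\partial^\alpha u\;\partial^\beta v
\]
of weight $m$, with real coefficients $a$ as in (P1) and with $(\alpha,\beta)$ admissible, such that the sum is symmetric in $u$ and $v$. Examples are
\[
S_{\alpha\beta}\ceq\tfrac12\bigl(\partial^\alpha u\,\partial^\beta v+\partial^\beta u\,\partial^\alpha v\bigr),\qquad
S^\circ_{ij}\ceq\tfrac12(\partial_iu\,\partial_jv+\partial_ju\,\partial_iv)-\tfrac1n\,g_{ij}\,g(\mathrm du,\mathrm dv).
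\]
For $K=\sum c_{ab}\,u_a\otimes u_b\in\Sym^2N_g$ with $c_{ab}=c_{ba}$ we set
\[
E(K)\ceq\sum_{a,b}c_{ab}\,E(g;u_a,u_b)\in C^\infty(\Omega).
\]

The following notation refers to a metric $g$ and a point $x_0\in\Omega$. The \emph{symbol} $\sigma_E(\eta,\theta)$ is obtained from $E$ by dropping all terms which contain a derivative of $g$, evaluating the coefficients at $g(x_0)$, and replacing $\partial^\alpha u\,\partial^\beta v$ by $\eta^\alpha\theta^\beta$. It is a symmetric admissible polynomial, homogeneous of degree $m$. We denote by $q_E(\eta,\theta)$ its part of degree $\kappa$ in $\theta$, which is the lowest degree allowed. The notation of Section~\ref{subsec.flat} is used for the constant metric $g(x_0)$.

Finally, $K$ defines a linear form $\omega$ on $\CC[\eta,\theta]$ by
\[
\omega(\eta^\alpha\theta^\beta)\ceq\sum_{a,b}c_{ab}\,\partial^\alpha u_a(x_0)\,\partial^\beta u_b(x_0).
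\]
It is invariant under the exchange of $\eta$ and $\theta$. If $S_{\alpha\beta}(K)=0$ for all admissible pairs with $|\alpha|+|\beta|<m$, then
\begin{equation}\label{eq.eval}
E(K)(x_0)=\omega(\sigma_E)\qquad\text{for every expression $E$ of weight $m$}.
\end{equation}
Indeed, a term containing a derivative of $g$ has fewer than $m$ derivatives on $u$ and $v$. For $m=2\kappa$ the hypothesis is empty.

\section{Deformations of the kernel}\label{sec.def}

\subsection{The finite-dimensional reduction}\label{subsec.red}

Fix $g_0\in\maR_d(M)$. Let $\pi$ be the $L^2(g_0)$-orthogonal projection onto $\ker P^{g_0}$. Let $G$ be the Green operator, so that $GP^{g_0}=1-\pi$ and $G\pi=0$. The operator $\hat P^g\ceq(\mathrm dV^g/\mathrm dV^{g_0})P^g$ is symmetric on $L^2(g_0)$, and its bilinear form is
\[
I^g(u,v)\ceq\int_Mu\,P^gv\dV^g .
\]

For $g$ in a $C^{2k}$-neighborhood $\maU$ of $g_0$, the operator $(1-\pi)\hat P^g$ is an isomorphism from $H^{2k}\cap\ker\pi$ to $L^2\cap\ker\pi$. Hence for each $u\in\ker P^{g_0}$ there is a unique function $u^g$ with
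\[
\pi u^g=u,\qquad(1-\pi)\hat P^gu^g=0.
\]
By elliptic regularity $u^g$ is smooth. For each $s$, the map $g\mapsto u^g\in H^s$ is smooth with respect to a $C^l$-norm on metrics with $l$ large. Its derivative at $g_0$ in the direction $h$ is
\begin{equation}\label{eq.udot}
\dot u=-G\dot P(h)u .
\end{equation}
Every $v\in\ker P^g$ satisfies $v=(\pi v)^g$. In particular $1^g=1$ if $\kappa=1$.

We define a symmetric bilinear form $A(g)$ on $N_{g_0}$ by
\[
A(g)(u,v)\ceq I^g(u^g,v^g)=\bigl(\hat P^gu^g,v\bigr)_{L^2(g_0)} .
\]
The function $\hat P^gu^g$ lies in $\ker P^{g_0}$, and it is orthogonal to the constants if $\kappa=1$. So it vanishes exactly when $u\in\ker A(g)$. We conclude that
\begin{equation}\label{eq.kerA}
A(g_0)=0,\qquad\dim N_g=\dim\ker A(g)\quad\text{for }g\in\maU .
\end{equation}
In particular, $\maR_{\leq d}(M)$ is open for every $d$.

\subsection{The energy-momentum tensor}\label{subsec.em}

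The tensor $T(u,v)\in\Gamma(\Sym^2TM)$ is defined by
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}I^{g+th}(u,v)=\int_MT^{ij}(u,v)\,h_{ij}\dV^g\qquad\text{for all }h\in\Gamma\bigl(\Sym^2T^*M\bigr).
\]
By (P3) it is symmetric in $u$ and $v$, and $T(u,1)=0$ if $\kappa=1$. Integration by parts and (P1) then show that its components on $\Omega$ are expressions of weight $2k$.

\begin{Lemma}\label{lem.subm}
The map $A$ is a submersion at $g_0$ if and only if $g_0\notin\Rex(M)$. The set $\Rex(M)$ is closed.
\end{Lemma}

\begin{proof}
Let $g\in\maU$ and $u,v\in\ker A(g)$. Since $u^g$ and $v^g$ lie in $\ker P^g$, their variations do not contribute to the derivative of $I^g(u^g,v^g)$. Thus
\[
\mathrm dA_g(h)(u,v)=\int_MT^{ij}(u^g,v^g)\,h_{ij}\dV^g .
\]
By duality, $g\notin\Rex(M)$ if and only if every symmetric form on $\ker A(g)$ is the restriction of some $\mathrm dA_g(h)$. For $g=g_0$ this is the first claim. The second follows because surjectivity of $\mathrm dA_g$ is an open condition.
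\end{proof}

\begin{Lemma}\label{lem.symbolT}
Let $h'$ be a constant symmetric tensor and $E=T^{ij}h'_{ij}$. Then
\[
q_E(\eta,\theta)=-|\eta|^{2k-2-2\kappa}R(-\eta,h',\theta).
\]
\end{Lemma}

\begin{proof}
The variation of $I^g(u,v)$ is the integral of $u\,\dot P(h)v+\frac12(\tr h)\,u\,P^gv$. Integrating by parts at a constant metric, with $u=e^{\eta x}$, $v=e^{\theta x}$ and $h$ of compact support, we get
\[
\sigma_E(\eta,\theta)=p(-\eta-\theta,h',\theta)+\tfrac12(\tr h')|\theta|^{2k}.
\]
By \eqref{eq.def.f} and Lemma~\ref{lem.lowest}, $p(\xi,h',\theta)$ equals $-|\xi|^{2k-2-2\kappa}R(\xi,h',\theta)$ plus terms of degree greater than $\kappa$ in $\theta$. As $2k>\kappa$, the claim follows.
\end{proof}

\subsection{Variational formula for oscillating perturbations}

Let $g$ be a metric, $K=\sum c_{ab}u_a\otimes u_b\in\Sym^2N_g$, and $E$ an expression. We apply Section~\ref{subsec.red} with $g_0=g$ and define
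\[
\Lambda_E\colon\Gamma\bigl(\Sym^2T^*M\bigr)\to C^\infty(\Omega),\qquad
\Lambda_E(h)\ceq\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\sum_{a,b}c_{ab}\,E\bigl(g+th;u_a^{g+th},u_b^{g+th}\bigr).
\]
We extend $\Lambda_E$ complex linearly.

\begin{Lemma}\label{lem.wkb}
Let $E$ be an expression of weight $m$, let $\xi\in\RR^n\setminus\{0\}$, and let $h$ be a real symmetric matrix. There are expressions $E^{(j)}=E^{(j)}_{\xi,h}$ of weight $j$, for $j\geq0$, with the following properties. They do not depend on $g$ and $K$, they depend linearly on $E$, and their coefficients depend continuously on $(\xi,h)$.
\begin{enumerate}[\rm(a)]
\item If $\chi\in C_c^\infty(\Omega)$ equals $1$ on an open set $\Omega'$, then as $\tau\to\infty$ we have, uniformly on $\Omega'$, the asymptotic expansion
\[
\Lambda_E\bigl(\chi e^{i\tau\xi x}h\bigr)\sim e^{i\tau\xi x}\sum_{j\geq0}(i\tau)^{m-j}E^{(j)}(K).
\]
\item The symbol of $E^{(j)}$ is the term of degree $j$ in the Taylor series at $\eta=\theta=0$ of
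\begin{equation}\label{eq.gen}
\ell_E(\xi,h,\eta,\theta)+\sigma_E(\xi+\eta,\theta)f(\eta)+\sigma_E(\eta,\xi+\theta)f(\theta).
\end{equation}
Here $\ell_E$ is the value at $x=0$ of $\frac{\mathrm d}{\mathrm dt}\big|_{t=0}E\bigl(g(x_0)+te^{\xi x}h;e^{\eta x},e^{\theta x}\bigr)$. It is a polynomial, linear in $h$ and homogeneous of degree $m$ in $(\xi,\eta,\theta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\lambda\ceq i\tau$ and $h_\tau\ceq\chi e^{\lambda\xi x}h$. On $\Omega$ we write
\[
e^{-\lambda\xi x}\circ P^g\circ e^{\lambda\xi x}=\sum_{l=0}^{2k}\lambda^{2k-l}P_{(l)},\qquad
e^{-\lambda\xi x}\dot P(h_\tau)=\sum_{l=0}^{2k}\lambda^{2k-l}C_l ,
\]
and we set $P_{(l)}=C_l=0$ for $l>2k$. The operator $P_{(0)}$ is multiplication by the positive function $|\xi|_g^{2k}$. So we can define differential operators $B_j$ recursively by
\begin{equation}\label{eq.rec}
\sum_{l=0}^jP_{(l)}B_{j-l}=-C_j .
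\end{equation}
Their coefficients are supported in the support of $\chi$.

Let $u\in N_g$, and let $\dot u$ be its variation \eqref{eq.udot} in the direction $h_\tau$. For $z\ceq e^{\lambda\xi x}\sum_{j\leq J}\lambda^{-j}B_ju$ we have
\[
z-\dot u=\pi z+G\bigl(P^gz+\dot P(h_\tau)u\bigr).
\]
Integration by parts shows that $\pi z$ decays faster than any power of $\tau$. By \eqref{eq.rec}, the term in parentheses is $O(\tau^{2k-J-1+s})$ in $H^s$. As $J$ is arbitrary, we obtain the expansion
\begin{equation}\label{eq.exp}
\dot u\sim e^{\lambda\xi x}\sum_{j\geq0}\lambda^{-j}B_ju ,
\end{equation}
which may be differentiated term by term.

On $\Omega'$ the operators $P_{(j)}$ and $C_j$, and hence $B_j$, are universal sums of terms of weight $j$. If $\kappa=1$, then $C_j1=0$ by (P3), so $B_j1=0$. A derivative falling on a coefficient produces a derivative of $g$. Thus the terms of $B_j$ without derivatives of $g$ can be computed at a constant metric. There \eqref{eq.rec} is the recursion for the Taylor series \eqref{eq.def.f}, so the symbol of $B_j$ is $f_j$.

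We define $E^{(j)}(g;u,v)$ as the coefficient of $\lambda^{m-j}e^{\lambda\xi x}$ in
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}E\bigl(g+te^{\lambda\xi x}h;u,v\bigr)+E(g;\dot u,v)+E(g;u,\dot v),
\]
where $\dot u$ and $\dot v$ stand for the formal series \eqref{eq.exp} with $\chi=1$. This coefficient is symmetric in $u$ and $v$ and has weight $j$. If $\kappa=1$, it involves only derivatives of $u$ and $v$, because $B_l1=0$ for all $l$. So it is an expression, and (a) holds. The three summands give the three terms of \eqref{eq.gen}.
\end{proof}

\begin{Lemma}\label{lem.finite}
If $\Lambda_E$ has finite rank, then $E^{(j)}_{\xi,h}(K)=0$ on $\Omega$ for all $j$, $\xi$ and $h$.
\end{Lemma}

\begin{proof}
Let $\Omega'\Subset\Omega$ be open, and choose $\chi$ as in Lemma~\ref{lem.wkb}. Suppose that $j$ is the smallest index for which $E^{(j)}(K)$ does not vanish identically on $\Omega'$. The functions
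\[
(i\tau)^{j-m}\Lambda_E\bigl(\chi e^{i\tau\xi x}h\bigr)=e^{i\tau\xi x}E^{(j)}(K)+O(\tau^{-1})
\]
converge to zero weakly in $L^2(\Omega')$, but not in norm. This is impossible in a finite-dimensional subspace.
\end{proof}

\section{Proof of Theorem~\ref{thm.em}}\label{sec.proof.em}

Let $\maF$ be the smallest set of expressions which contains all $T^{ij}$, all $S^\circ_{ij}$ and all $S_{\alpha\beta}$ with $(\alpha,\beta)$ admissible, and which is closed under $E\mapsto E^{(j)}_{\xi,h}$ whenever $\xi$ and $h$ have rational entries. This set is countable.

By Whitney's theorem we may regard $M$ as a real-analytic submanifold of a cube $(-\frac12,\frac12)^{n'}$. The next proposition is the core of the argument. It says that at an analytic exceptional metric the equation $T(K)=0$ is accompanied by an equation which imposes infinitely many independent conditions on the metric.

\begin{Proposition}\label{prop.key}
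Let $g$ be real-analytic, and let $K\in\Sym^2N_g$ be non-zero with $T(K)=0$. Then there is an $E\in\maF$ such that $E(K)=0$ on $\Omega$ and $\Lambda_E$ has infinite rank.
\end{Proposition}

\begin{proof}
Call $E\in\maF$ a \emph{relation} if $E(K)=0$ on $\Omega$. The components of $T$ are relations. We assume that $\Lambda_E$ has finite rank for every relation $E$, and we will deduce that $K=0$. By Lemma~\ref{lem.finite},
\begin{equation}\label{eq.closed}
E^{(j)}_{\xi,h}(K)=0\qquad\text{for every relation $E$ and all $j$, $\xi$, $h$}.
\end{equation}
If $\xi$ and $h$ are rational, then $E^{(j)}_{\xi,h}$ is again a relation. Below, $x_0$ is an arbitrary point of $\Omega$, and $e_1,e_2,e_3$ are arbitrary orthonormal vectors for $g(x_0)$.

\medskip
\emph{Step 1. For every relation $E$ and every null vector $\nu$ we have}
\begin{equation}\label{eq.step1}
\omega\bigl((\nu\cdot\eta)^\kappa\,q_E(\nu,\theta)\bigr)=0 .
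\end{equation}

By Lemma~\ref{lem.lowest}, the term of degree $2\kappa$ in \eqref{eq.gen} is
\[
\ell+q_E(\xi,\theta)f_\kappa(\eta)+q_E(\xi,\eta)f_\kappa(\theta),
\]
where $\ell$ depends polynomially on $\xi$. It is annihilated by $\omega$, because of \eqref{eq.closed} and \eqref{eq.eval}. Multiplying by $|\xi|^{2+2\kappa}$ and using the symmetry of $\omega$, we get
\[
|\xi|^{2+2\kappa}\,\omega(\ell)+2\,\omega\bigl(R(\xi,h,\eta)\,q_E(\xi,\theta)\bigr)=0
\]
for all real $\xi\neq0$. This is a polynomial identity in $\xi$, so it also holds for $\xi=\nu$, where the first summand vanishes. We choose $h$ with $h(\nu,\nu)\neq0$, and \eqref{eq.step1} follows from Lemma~\ref{lem.lowest}.

\medskip
\emph{Step 2. We have $S_{\alpha\beta}(K)=0$ for $|\alpha|=|\beta|=\kappa$.}

For large $k$, Lemma~\ref{lem.symbolT} shows that Step~1 says nothing about $T$ itself. We therefore apply it to the expressions derived from $T$. Put
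\[
\nu\ceq e_1+ie_2,\qquad\xi\ceq-2e_1,\qquad h\ceq e_2\otimes e_2-e_3\otimes e_3 .
\]
Then $\nu$ and $\bar\nu$ are null vectors, $(\xi,h)$ is transverse-traceless, and
\[
h(\nu,\nu)=-1,\qquad|\xi+t\nu|^2=4-4t,\qquad-\xi-\nu=\bar\nu .
\]
Choose a component $E=T^{ij}h'_{ij}$ of $T$ such that $h'(\bar\nu,\bar\nu)\neq0$. Equation \eqref{eq.step1} holds for the expressions derived from $E$ with rational parameters. By continuity it holds for $E^{(j)}=E^{(j)}_{\xi,h}$, for all $j$.

Let $j>2k$. Then the polynomial $\ell_E$ does not contribute to the symbol of $E^{(j)}$. The last term of \eqref{eq.gen} does not contribute to $q_{E^{(j)}}$, as $f(\theta)$ vanishes to order $2>\kappa$. Hence $q_{E^{(j)}}(\nu,\theta)$ is the coefficient of $t^{j-\kappa}$ in the Taylor series of $q_E(\xi+t\nu,\theta)f(t\nu)$. It follows that the rational function
\[
\psi(t)\ceq f(t\nu)\;\omega\bigl((\nu\cdot\eta)^\kappa\,q_E(\xi+t\nu,\theta)\bigr)
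\]
has only finitely many non-zero Taylor coefficients at $t=0$. So it is a polynomial.

On the other hand, Lemmas~\ref{lem.TT} and~\ref{lem.symbolT} give
\[
\psi(t)=\frac{t^2\,F(0,4-4t,4)}{(4-4t)^{1+\kappa}}\;\omega\bigl((\nu\cdot\eta)^\kappa\,R(-\xi-t\nu,h',\theta)\bigr).
\]
Since $F(0,0,4)\neq0$ and $\psi$ has no pole, the last factor vanishes at $t=1$. By Lemma~\ref{lem.lowest} this means
\[
\omega\bigl((\nu\cdot\eta)^\kappa(\bar\nu\cdot\theta)^\kappa\bigr)=0 .
\]
For $\kappa=0$ this is the claim at $x_0$. For $\kappa=1$ it says that the symmetric tensor
\begin{equation}\label{eq.def.S}
S\ceq\sum_{a,b}c_{ab}\,\mathrm du_a\otimes\mathrm du_b
\end{equation}
satisfies $S(e_1,e_1)+S(e_2,e_2)=0$. The same holds for the pairs $(e_1,e_3)$ and $(e_2,e_3)$, so $S(e_1,e_1)=0$. As $e_1$ is an arbitrary unit vector, $S$ vanishes at $x_0$.

\medskip
\emph{Step 3. We have $S_{\alpha\beta}(K)=0$ for all admissible $(\alpha,\beta)$.}

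Let $r>2\kappa$, and assume that the claim holds on $\Omega$ for $|\alpha|+|\beta|<r$. Differentiating the equations of order $r-1$, we obtain
\[
\omega\bigl(\eta_i\,\eta^\alpha\theta^\beta\bigr)=-\omega\bigl(\theta_i\,\eta^\alpha\theta^\beta\bigr)
\]
for admissible $(\alpha,\beta)$ with $|\alpha|+|\beta|=r-1$. Thus derivatives can be moved from one factor to the other at the cost of a sign, as long as the pair stays admissible. Any two admissible distributions of $r$ given derivatives are joined by such moves. This is clear for $\kappa=0$. For $\kappa=1$ one first reduces to a single derivative on the second factor, and this derivative can be exchanged for any other because $r\geq3$. Hence there is a linear form $L$ on the homogeneous polynomials of degree $r$ in $\eta$ such that
\[
\omega(s)=L\bigl(s(\eta,-\eta)\bigr)
\]
for all admissible $s$ which are homogeneous of degree $r$. We have to show that $L=0$. The symmetry of $\omega$ gives $L=(-1)^rL$, so we may assume that $r$ is even. Then $r-2\geq2\kappa$.

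Put $z\ceq(e_1+ie_2)\cdot\eta$ and $\bar z\ceq(e_1-ie_2)\cdot\eta$, and let $b$ be a monomial of degree $r-2$ in $z$ and $\bar z$. Distributing its factors over $\eta$ and $-\theta$ and symmetrizing, we find a symmetric admissible polynomial $s$ of degree $r-2$ with $s(\eta,-\eta)=b$. It depends only on the components of $\eta$ and $\theta$ along $e_1$ and $e_2$. It is the symbol of a complex linear combination $E$ of the relations $S_{\alpha\beta}$ of weight $r-2$, and \eqref{eq.closed} holds for $E$ by linearity.

We take $\xi=e_3$, and for $h$ the real or the imaginary part of $(e_1+ie_2)\otimes(e_1+ie_2)$. This pair is transverse-traceless. The polynomial $s$ is unchanged when $\xi$ is added to one of its arguments, and $\ell_E$ has degree at most $r-2$ in $(\eta,\theta)$. So the symbol of $E^{(r)}$ is $s(\eta,\theta)(f_2(\eta)+f_2(\theta))$. From \eqref{eq.closed}, \eqref{eq.eval} and Lemma~\ref{lem.TT} we get
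\[
0=2F(0,1,1)\,L\bigl(b\,h(\eta,\eta)\bigr).
\]
As $F(0,1,1)\neq0$, it follows that $L(bz^2)=L(b\bar z^2)=0$.

If $r\geq4$, then every monomial of degree $r$ in $z$ and $\bar z$ is divisible by $z^2$ or by $\bar z^2$. Therefore $L((e_1\cdot\eta)^r)=0$ for every unit vector $e_1$, and $L=0$.

If $r=2$, then $\kappa=0$. The equations $L(z^2)=0$, for all $x_0$, $e_1$ and $e_2$, say that the tensor \eqref{eq.def.S} has the form $S=\phi g$ on $\Omega$. Thus $E=S^\circ_{ij}$ is a relation. For transverse-traceless $(\xi,h)$ the last two terms of \eqref{eq.gen} vanish to third order, so the symbol of $E^{(2)}$ is
\[
\ell_E=\tfrac1n\bigl(g_{ij}\,h(\eta,\theta)-h_{ij}\,\eta\cdot\theta\bigr).
\]
Now \eqref{eq.closed} and \eqref{eq.eval} give $0=\omega(\ell_E)=-\phi(x_0)h_{ij}$. Hence $\phi=0$ and $L=0$. This completes the induction.

\medskip
We may take the $u_a$ to be a basis of $N_g$. They are real-analytic, since $P^g$ is elliptic with analytic coefficients. If $\kappa=0$, Step~3 shows that the function $\sum c_{ab}u_a(x)u_b(y)$ vanishes to infinite order at $(x_0,x_0)$. So it vanishes on the connected manifold $M\times M$, and all $c_{ab}$ are zero. If $\kappa=1$, the same argument applies to $\sum c_{ab}\,\mathrm du_a(x)\otimes\mathrm du_b(y)$, as the forms $\mathrm du_a$ are linearly independent. In both cases $K=0$, which is a contradiction.
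\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.em}]
The set $\Rex(M)$ is closed by Lemma~\ref{lem.subm}.

Let $\maA$ be the separable Banach space of symmetric $2$-tensors on $(-1,1)^{n'}$ whose components are power series with absolutely summable coefficients. Pull-back to $M$ is a continuous linear map $\maA\to\Gamma(\Sym^2T^*M)$. Its image consists of analytic tensors, and it is dense by the Weierstrass approximation theorem. Let $\maA_+\subset\maA$ be the open set of tensors which pull back to metrics. We denote such a tensor and its pull-back by the same letter.

Again by polynomial approximation, every family $Y\to\maR(M)$ is a $C^\infty$-limit of families induced by smooth maps $\gamma\colon Y\to\maA_+$. Fix such a $\gamma$, and a ball $\maA_0$ around $0\in\maA$ with $\gamma(Y)+\maA_0\subset\maA_+$. By Baire's theorem it suffices to show that
\begin{equation}\label{eq.meagre}
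\{h\in\maA_0\mid\gamma(y)+h\in\Rex(M)\text{ for some }y\in Y\}
\end{equation}
is meagre. We treat the interior and the boundary of $Y$ separately, so the boundary may be ignored.

For $E\in\maF$ let $Z_E$ be the set of pairs $(g,K)$ with $g\in\maA_+$ and $K\in\Sym^2N_g$ such that $E(K)=0$ and $\Lambda_E$ has infinite rank. We view it as a subset of the separable metric space $\maA\times C^0(M\times M)$. By Proposition~\ref{prop.key}, every exceptional metric in $\maA_+$ occurs in a pair which belongs to one of the countably many sets $Z_E$.

Fix $(g_0,K_0)\in Z_E$. We use Section~\ref{subsec.red} at $g_0$, with a basis $(u_a)$ of $N_{g_0}$. For $g\in\maA_+$ near $g_0$ and $C=\sum C_{ab}u_a\otimes u_b\in\Sym^2N_{g_0}$ we put
\[
\Phi(g,C)\ceq\sum_{a,b}C_{ab}\,E(g;u_a^g,u_b^g).
\]
The operator $\pi'u\ceq\pi u-\kappa\cdot(\pi u)(o)$ is a continuous projection of $C^0(M)$ onto $N_{g_0}$. Every $u\in N_g$ equals $(\pi'u)^g$, up to an additive constant if $\kappa=1$. Consequently, for $(g,K)\in Z_E$ near $(g_0,K_0)$, the tensor $C=(\pi'\otimes\pi')K$ is near $K_0$ and satisfies $\Phi(g,C)=E(K)=0$.

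The derivative of $\Phi$ with respect to $g$ at $(g_0,K_0)$ is the restriction of $\Lambda_E$ to $\maA$. It has infinite rank, because $\Lambda_E$ is continuous and $\maA$ has dense image. Let $s\ceq\dim Y+\dim\Sym^2N_{g_0}+1$. We can then choose points $x_1,\dots,x_s\in\Omega$ such that the smooth map
\[
\Psi(g,C)\ceq\bigl(\Phi(g,C)(x_1),\dots,\Phi(g,C)(x_s)\bigr)\in\RR^s
\]
has surjective derivative with respect to $g$ on an open neighborhood $\mathcal O$ of $(g_0,K_0)$. Therefore
\[
\bigl\{(h,y,C)\in\maA_0\times Y\times\Sym^2N_{g_0}\bigm|(\gamma(y)+h,C)\in\mathcal O,\ \Psi(\gamma(y)+h,C)=0\bigr\}
\]
is a second countable Banach manifold, and its projection to $\maA_0$ is a Fredholm map of index $-1$. By the Sard--Smale theorem \cite{Smale}, the image of this projection is meagre.

We have shown that every point of $Z_E$ has a neighborhood $Z'$ in $Z_E$ with the following property: the set of $h\in\maA_0$ such that $(\gamma(y)+h,K)\in Z'$ for some $y$ and $K$ is meagre. Countably many such neighborhoods cover $Z_E$, and $\maF$ is countable. Hence the set \eqref{eq.meagre} is meagre.
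\end{proof}

\section{Proofs of Theorems~\ref{thm.main} and~\ref{thm.strata}}\label{sec.proof.main}

We use the standard fact that the symmetric $d\times d$ matrices with $e$-dimensional kernel form a submanifold of codimension $e(e+1)/2$ in the space of all symmetric $d\times d$ matrices.

\begin{proof}[Proof of Theorem~\ref{thm.strata}]
(a) By Theorem~\ref{thm.em}, the set $\Rex(M)$ is closed and has infinite codimension. Let $g_0\in\maR_d(M)\setminus\Rex(M)$. By \eqref{eq.kerA} and Lemma~\ref{lem.subm}, near $g_0$ the set $\maR_d(M)\setminus\Rex(M)$ is the zero set of the submersion $A$, whose target has dimension $d(d+1)/2$. The image under $A$ of any neighborhood of $g_0$ is a neighborhood of $0$, so it contains forms with one-dimensional kernel. Hence $g_0$ lies in the closure of $\maR_1(M)$.

(b) Openness holds because $\maR_{\leq d}(M)$ is open and $Y$ is compact. For density, Theorem~\ref{thm.em} allows us to start with a family $\gamma$ which misses $\Rex(M)$. By Lemma~\ref{lem.subm} and compactness, there are finitely many open sets $\maU_i$ covering $\gamma(Y)$, with maps $A_i$ as in Section~\ref{subsec.red}, and a finite-dimensional space $W\subset\Gamma(\Sym^2T^*M)$ such that $\mathrm dA_i|_W$ is surjective at every point of $\maU_i$. For small $h\in W$ the sets $\maU_i$ still cover $\gamma(Y)+h$.

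Each map $(y,h)\mapsto A_i(\gamma(y)+h)$ is a submersion on the open subset of $Y\times W$ where it is defined. For $e>d$ we have $e(e+1)/2>\dim Y$. So the preimage of the forms with $e$-dimensional kernel is a manifold of dimension less than $\dim W$, and its projection to $W$ has measure zero. By \eqref{eq.kerA}, the family $\gamma+h$ has image in $\maR_{\leq d}(M)$ for almost all small $h\in W$.

(c) The space $\maR_{\leq d}(M)$ is non-empty by (b). Consider a continuous map from a sphere of dimension at most $(d+1)(d+2)/2-2$ to this open set. After a homotopy we may assume that the map is smooth. As $\maR(M)$ is convex, it extends to a family on the closed ball. By (b), this family can be approximated by one with image in $\maR_{\leq d}(M)$. If the approximation is close enough, then the linear homotopy between the two boundary maps stays in $\maR_{\leq d}(M)$. So the given map is null-homotopic.
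\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
This is Theorem~\ref{thm.strata}\,(b) with $d=0$ and $Y$ a point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.Q}]
Let $k=n/2$, let $\mathcal Q(g)\ceq\int_MQ^g\dV^g$ be the total $Q$-curvature, and let $\mathcal Q_0>0$ be its value for the round sphere. By \cite{DM} for $n=4$ and \cite{Ndiaye} in general, $g$ is conformal to a metric of constant $Q$-curvature if $\ker P^g$ consists of the constants and $\mathcal Q(g)\notin\{\mathcal Q_0,2\mathcal Q_0,\dots\}$. The first condition is open and dense by Theorem~\ref{thm.main}, and the second is open.

If the second condition were not dense, then $\mathcal Q$ would be constant on a non-empty open set. It is real-analytic along line segments, so it would be constant on all of $\maR(M)$. By \cite{GH}, the gradient of $\mathcal Q$ is a non-zero multiple of the ambient obstruction tensor, a natural tensor whose linearization at the flat metric is not zero. Every germ of a metric occurs on $M$, so this gradient does not vanish for all $g\in\maR(M)$. This contradiction proves the corollary.
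\end{proof}

\end{document}
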